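\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheoremstyle{colon}{10pt}{10pt}{}{}{\bfseries}{:}{ }{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\ddbar}{\partial\overline\partial}
\newcommand{\arrow}{\longrightarrow}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\epf}{\ $\blacksquare$\medskip}

\begin{document}

\begin{center}
{\LARGE\bf A short proof of the blow-up criterion for\\[3mm]
locally conformally K\"ahler manifolds}\\[5mm]
{\bf Keywords:} Locally conformally K\"ahler manifold, Lee form,
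exceptional divisor.

{\bf 2020 Mathematics Subject Classification:} 53C55.
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A Hermitian form $\omega$ is locally conformally K\"ahler (LCK) when
$d\omega=\theta\wedge\omega$ for a closed 1-form $\theta$. Ornea,
Verbitsky and Vuletescu proved that blowing up a compact submanifold $Y$
preserves the LCK class if $\theta|_Y$ is exact, and that this condition
is necessary when $\dim_\C Y>1$. We give a short proof, in which
sufficiency comes from an explicit formula and necessity from two
applications of Stokes' theorem on the exceptional divisor. The only
non-elementary input is the Hodge theory of 1-forms on a compact
K\"ahler manifold.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Blow-ups and the Lee form}

A complex manifold $M$ is {\bf locally conformally K\"ahler} (LCK) if it
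carries a Hermitian form $\omega$ and a closed real 1-form $\theta$, the
{\bf Lee form}, with $d\omega=\theta\wedge\omega$. K\"ahler manifolds,
for which $\theta=0$, remain K\"ahler when any compact submanifold is
blown up. This suggests the following problem.

\begin{question}
Which submanifolds of an LCK manifold can be blown up without leaving
the LCK class?
\end{question}

Points can, by the work of Tricerri \cite{Tr} and Vuletescu \cite{Vu1}.
Centers of positive dimension are the subject of the theorem of Ornea,
Verbitsky and Vuletescu
\cite[Theorems 2.8, 2.9 and Corollary 2.11]{OVV}, which we reprove here.

\begin{theorem}\label{main}
Let $M$ be a complex manifold, $Y\subset M$ a compact complex submanifold
of codimension at least 2, and $X$ the blow-up of $M$ along $Y$, with
exceptional divisor $E$.
\begin{description}
\item[(i)] If $M$ has an LCK structure whose Lee form is exact on $Y$,
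then $X$ is LCK.
\item[(ii)] The Lee form of any LCK structure on $X$ is exact on $E$.
\item[(iii)] If $X$ is LCK and $\dim_\C Y>1$, then the Lee form of any
LCK structure on $M$ is exact on $Y$.
\end{description}
\end{theorem}

\pf See Theorems \ref{up}, \ref{divisor} and \ref{center}. \epf

The manifold $M$ need not be compact. The hypothesis $\dim_\C Y>1$ in
(iii) is the one made in \cite[Corollary 2.11]{OVV}. Curves and singular
varieties are discussed at the end of Section \ref{statements}.

\subsection{Working on the exceptional divisor}

In \cite{OVV}, part (iii) is reached in three steps. First, $E$ is shown
to be K\"ahler, by using the isomorphism $H^1(Y)\cong H^1(E)$ to build
compatible coverings of $E$ and $Y$, and letting the deck group act on the
volumes of the fibers. Next, a theorem of Blanchard \cite{Bl} gives a
K\"ahler metric on $Y$. Finally, Vaisman's theorem \cite{Va1}, that Lee
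forms on a compact manifold of K\"ahler type and dimension at least 2 are
exact, is applied to $Y$. The extension to complex spaces by Preda and
Stanciu \cite{PS} follows the same plan, with a theorem of Varouchas in
place of Blanchard's.

Our main observation is that no K\"ahler metric on $Y$ is needed. The
pullback of $\omega$ to $E$ is degenerate at every point, but it has rank
at least 2, and this is enough for a single integration by parts on $E$ to
kill the Lee class (Lemma \ref{rank}). That computation replaces both the
second and the third step. The first step needs neither coverings nor
$H^1(E)$: local primitives of the Lee form glue as soon as they are
normalized to give the fibers volume 1 (Lemma \ref{volume}). For (i), we
write down the metric directly. This replaces the lemma of P\u aun used
in \cite[Lemma 3.4]{OVV}, where a metric on $\mathcal O(-E)$ is modified
by truncating a singular potential.

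Each of these arguments has predecessors. Lemma \ref{rank} adapts
Vaisman's idea of passing to a harmonic Lee form. The closest statement we
know is due to Angella, Parton and Vuletescu \cite[\S 2]{APV}; it treats
forms which are positive definite outside a proper analytic subset, and
so does not apply to the pullback of $\omega$ to $E$. Lemma \ref{volume}
is a case of the ``lemma on fibrations'' of \cite{OVV,OPV,APV}. The use of
fiber volumes comes from these papers and from \cite{Vu2}, and our proof
is nearest to that of \cite[Lemma 2.4]{APV}. The metric in (i) is the
classical one from K\"ahler geometry \cite[Proposition 3.24]{Vo}, written
with a logarithmic potential of the kind used in \cite[\S 2]{DP}.

\section{LCK structures on blow-ups}\label{statements}

We now fix the notation and state the results separately. Manifolds are
assumed connected (a disconnected center is treated one component at a
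time). Dimensions and ranks are complex.

\begin{definition}
An {\bf LCK structure} on a complex manifold is a pair $(\omega,\theta)$,
where $\omega$ is a positive definite real $(1,1)$-form, $\theta$ is a
real 1-form, and
\[
d\omega=\theta\wedge\omega,\qquad d\theta=0.
\]
It is {\bf globally conformally K\"ahler} (GCK) if $\theta$ is exact.
Following \cite{OVV}, we call a complex submanifold $Y$ {\bf induced
globally conformally K\"ahler} (IGCK) if $\theta|_Y$ is exact.
\end{definition}

LCK structures restrict to complex submanifolds. For a real function $f$
one has
\begin{equation}\label{conformal}
d(e^{-f}\omega)=(\theta-df)\wedge e^{-f}\omega,
\end{equation}
so $e^{-f}\omega$ is K\"ahler wherever $\theta=df$.

Unless we say otherwise, $Y\subset M$ is a compact complex submanifold of
codimension $r\geq2$, with normal bundle $N$, and $\pi:X\arrow M$ is the
blow-up along $Y$. Its restriction $p:E=\PP(N)\arrow Y$ to the exceptional
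divisor is a fiber bundle with fiber $\C P^{r-1}$. The non-zero vectors in
$\ker d\pi$ are those tangent to the fibers of $p$.

\begin{theorem}\label{up}
If $(\omega,\theta)$ is an LCK structure on $M$ for which $Y$ is IGCK,
then $X$ has an LCK structure with Lee class $\pi^*[\theta]$.
\end{theorem}

\pf See \S\ref{sufficiency}. \epf

\begin{theorem}\label{divisor}
The divisor $E$ is IGCK for every LCK structure on $X$.
\end{theorem}

\pf See \S\ref{necessity}, after Lemma \ref{volume}. \epf

\begin{theorem}\label{center}
If $X$ is LCK and $\dim Y>1$, then $Y$ is IGCK for every LCK structure
on $M$.
\end{theorem}

\pf See \S\ref{necessity}, after Lemma \ref{rank}. \epf

We also recover two applications from \cite{OVV}, proved in
\S\ref{applications}. An LCK manifold is called {\bf Vaisman} if its Lee
form is non-zero and parallel.

\begin{corollary}\label{twistor}
Every LCK structure on the twistor space of a half-conformally flat
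4-manifold, of a quaternion-K\"ahler manifold, or of a conformally flat
manifold of even real dimension at least 4, is GCK.
\end{corollary}

\begin{corollary}\label{vaisman}
If $M$ is a compact Vaisman manifold and $\dim Y\geq1$, then $X$ is not
LCK.
\end{corollary}

\begin{remark}
Theorems \ref{up} and \ref{divisor} include the case when $Y$ is a curve.
Whether Theorem \ref{center} holds for curves in an arbitrary compact LCK
manifold is decided neither in \cite{OVV} nor here.
\end{remark}

In \cite[Theorem 2.9]{OVV}, the statement of Theorem \ref{divisor} allows
$M$ and $Y$ to be singular. In that generality an additional hypothesis is
needed, as the next example shows. A version for singular varieties is
proved in Remark \ref{singular}.

\begin{example}\label{inoue}
Let $S$ be a parabolic Inoue surface with $b_2=3$ (see \cite{Na}). It has
$\pi_1(S)=\mathbb Z$, and contains an elliptic curve $C$ with $C^2=-3$
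whose preimage in the universal cover is a copy of $\C^*$. Hence
$\pi_1(C)\arrow\pi_1(S)$ is onto, and $H^1(S,\R)\arrow H^1(C,\R)$ is
injective. Like every Kato surface, $S$ is LCK \cite{Br}. Its Lee class is
non-zero because $b_1(S)$ is odd, so $C$ is not IGCK. However, $C$
contracts to a simple elliptic singularity of degree 3, that is, to the
vertex of the cone over a smooth plane cubic \cite{Sa}. Blowing up this
point gives back $S$, with exceptional divisor $C$.
\end{example}

\section{The proofs}

\subsection{Exactness of the Lee forms}\label{necessity}

\begin{lemma}\label{volume}
Let $(Z,\omega,\theta)$ be an LCK manifold, and $p:Z\arrow B$ a smooth
fiber bundle whose fibers are compact, simply connected complex
submanifolds of dimension $k\geq1$. Then $\theta$ is exact.
\end{lemma}

\pf
Let $U\subset B$ be a ball over which the bundle is trivial. Since
$p^{-1}(U)$ is simply connected, $\theta=df_U$ there. The form
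$e^{-f_U}\omega$ is closed, so by Stokes' theorem the positive number
\[
\int_{p^{-1}(b)}(e^{-f_U}\omega)^k
\]
does not depend on $b\in U$. Add a constant to $f_U$ to make it equal
to 1. If $U'$ is another such ball, then $f_U-f_{U'}$ is a constant $c$ on
any given fiber over $U\cap U'$, and the normalization gives $e^{kc}=1$.
Thus $c=0$, and the $f_U$ glue to a primitive of $\theta$.
\epf

\noindent{\bf Proof of Theorem \ref{divisor}:}
Restrict the LCK structure to $E$, and apply Lemma \ref{volume} to the
$\C P^{r-1}$-bundle $p:E\arrow Y$.
\epf

The next lemma uses the following standard fact \cite[\S6.1]{Vo}. On a
compact K\"ahler manifold, every closed real 1-form is cohomologous to
$\beta+\bar\beta$ for some closed $(1,0)$-form $\beta$. Indeed, the
$(1,0)$-part of its harmonic representative is again harmonic.

\begin{lemma}\label{rank}
Let $(Z,\kappa)$ be a compact K\"ahler manifold, $(M,\omega,\theta)$ an LCK
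manifold, and $q:Z\arrow M$ a holomorphic map which has rank at least 2 on
a dense set. Then $q^*\theta$ is exact.
\end{lemma}

\pf
Write $q^*\theta=df+\beta+\bar\beta$, with $f$ real and $\beta$ a closed
$(1,0)$-form. Put $\sigma=e^{-f}q^*\omega$ and $m=\dim Z$. Then
$d\sigma=(\beta+\bar\beta)\wedge\sigma$, and therefore
\begin{equation}\label{stokes}
0=\int_Z d\bigl(\ii\bar\beta\wedge\sigma\wedge\kappa^{m-2}\bigr)
=\int_Z\ii\beta\wedge\bar\beta\wedge\sigma\wedge\kappa^{m-2}.
\end{equation}
At a given point, choose a basis $e_1,\dots,e_m$ of $(1,0)$-forms in which
$\kappa=\ii\sum e_j\wedge\bar e_j$ and
$\sigma=\ii\sum\lambda_je_j\wedge\bar e_j$, with $\lambda_j\geq0$.
If $\beta=\sum b_je_j$, the last integrand equals
\[
\frac1{m(m-1)}\sum_j|b_j|^2\Bigl(\sum_{l\neq j}\lambda_l\Bigr)\,\kappa^m .
\]
This is non-negative, so it vanishes identically by \eqref{stokes}. Where
$q$ has rank at least 2, at least two of the $\lambda_l$ are positive,
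hence every inner sum is positive and $\beta=0$. By density $\beta=0$
everywhere, and $q^*\theta=df$.
\epf

\noindent{\bf Proof of Theorem \ref{center}:}
Let $(\omega,\theta)$ be an LCK structure on $M$. By Theorem \ref{divisor}
and \eqref{conformal}, the compact manifold $E$ is K\"ahler. The map
$\pi|_E:E\arrow M$ has rank $\dim Y\geq2$, so Lemma \ref{rank} gives
$p^*(\theta|_Y)=df$. The function $f$ is constant on the fibers of $p$,
because they are connected and $df$ vanishes on them. Hence $f$ descends
to a primitive of $\theta|_Y$.
\epf

\subsection{The metric on the blow-up}\label{sufficiency}

\noindent{\bf Proof of Theorem \ref{up}:}
Being exact on $Y$, the form $\theta$ has a primitive on a tubular
neighbourhood of $Y$. Cutting this primitive off and using
\eqref{conformal}, we may assume that $\theta=0$ on a neighbourhood $U$
of $Y$.

Cover $Y$ by charts $U_1,\dots,U_s\Subset U$ such that
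$Y\cap U_j=\{z_j=0\}$, where $z_j:U_j\arrow\C^r$ consists of $r$ of the
coordinates. Let $\chi_0,\chi_1,\dots,\chi_s$ be a partition of unity
subordinate to $M\setminus Y,U_1,\dots,U_s$, and set
\[
\rho=\chi_0+\sum_{j=1}^s\chi_j|z_j|^2,\qquad
\Theta=\ii\ddbar\log(\rho\circ\pi),\qquad
\Omega=\pi^*\omega+\varepsilon\Theta .
\]
The function $\rho$ is positive off $Y$, and equals 1 outside a compact set
$K\subset U$. So $\Theta$ is a closed real $(1,1)$-form on $X\setminus E$
which vanishes outside $\pi^{-1}(K)$. We show that $(\Omega,\pi^*\theta)$
is an LCK structure on $X$ for small $\varepsilon>0$.

\smallskip
1. {\em $\Theta$ extends smoothly to $X$, and is positive on the fibers
of $p$.} Near a point of $E$, choose coordinates one of which, $t$, defines
$E$. Over $U_j$ we have $z_j\circ\pi=t\,w_j$, with $w_j$ holomorphic,
$\C^r$-valued and nowhere zero. Since $\chi_0=0$ near $Y$ and $\log|t|^2$
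is pluriharmonic off $E$,
\[
\Theta=\ii\ddbar\log\sum_{j=1}^s(\chi_j\circ\pi)\,|w_j|^2 ,
\]
which is smooth across $E$. On a fiber $\PP(N_y)$ the coefficients
$\chi_j\circ\pi$ are constant, and $w_j=dz_j(v)$, where
$v=d\pi(\partial/\partial t)\bmod T_yY$ is a local holomorphic section of
$N_y\setminus\{0\}\arrow\PP(N_y)$. Thus $\Theta$ restricts to the
Fubini--Study form of the Hermitian metric $\sum\chi_j(y)|dz_j|^2$
on $N_y$.

\smallskip
2. {\em $\Omega$ is positive for small $\varepsilon>0$.} This is clear
outside $\pi^{-1}(K)$. Fix any metric on $X$, and consider the unit vectors
$u$ based in $\pi^{-1}(K)$. Write $J$ for the complex structure. If
$\Theta(u,Ju)>0$, then $\Omega(u,Ju)>0$, because $\pi^*\omega\geq0$. The
remaining $u$ form a compact set, which by Step 1 does not meet
$\ker d\pi$. On this set $\pi^*\omega(u,Ju)$ has a positive lower bound and
$\Theta(u,Ju)$ is bounded, so any small $\varepsilon$ will do.

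\smallskip
3. {\em $d\Omega=\pi^*\theta\wedge\Omega$.} Indeed, $d\Theta=0$, and
$\pi^*\theta\wedge\Theta=0$ because the two factors have disjoint supports.
\epf

This completes the proof of Theorem \ref{main}.

\subsection{Twistor spaces, Vaisman manifolds and singular varieties}
\label{applications}

\noindent{\bf Proof of Corollary \ref{twistor}:}
The twistor fibers are complex submanifolds isomorphic to $\C P^1$ or to
$SO(2n)/U(n)$, $n\geq2$ (if the base is not orientable, replace it by its
orientation cover). They are compact and simply connected, so Lemma
\ref{volume} applies.
\epf

\noindent{\bf Proof of Corollary \ref{vaisman}:}
We follow the outline of \cite{OVV}, but work on $X$, which makes currents
unnecessary. Two facts about a compact Vaisman manifold are used. Let
$\Sigma\subset TM$ be spanned by $\theta^\sharp$ and $J\theta^\sharp$.
First, $\Sigma$ is tangent to every compact complex submanifold of positive
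dimension \cite[Proposition 6.5]{Ve}. Second, every harmonic real 1-form is
$c\theta+\beta+\bar\beta$, where $c\in\R$ and $\beta$ is a closed
$(1,0)$-form vanishing on $\Sigma$ (\cite{Va2}; see also \cite{OV}).

By the first fact $\theta|_Y$ has no zeros. Neither has $p^*(\theta|_Y)$,
so these two forms are not exact. If $\dim Y>1$, Theorem \ref{center}
finishes the proof.

Let $Y$ be a curve, so that $TY=\Sigma|_Y$, and suppose that
$(\Omega,\tau)$ is an LCK structure on $X$. Since
$H^1(X,\R)=\pi^*H^1(M,\R)$, after a conformal change we have
$\tau=\pi^*(c\theta+\beta+\bar\beta)$, with $c$ and $\beta$ as above. Then
$\tau|_E=c\,p^*(\theta|_Y)$, and Theorem \ref{divisor} gives $c=0$. With
$\gamma=\pi^*\beta$ and $n=\dim X$, we get
\[
0=\int_Xd\bigl(\ii\bar\gamma\wedge\Omega^{n-1}\bigr)
=(n-1)\int_X\ii\gamma\wedge\bar\gamma\wedge\Omega^{n-1}.
\]
Hence $\gamma=0$, and $X$ is K\"ahler. Lemma \ref{rank}, applied to $\pi$,
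shows that $\pi^*\theta$ is exact. So is its restriction $p^*(\theta|_Y)$
to $E$, a contradiction.
\epf

\begin{remark}\label{singular}
The proof of Lemma \ref{volume} also gives a singular version of Theorem
\ref{divisor}. Let $(X,\Omega,\tau)$ be an LCK manifold and $\pi:X\arrow M$
a holomorphic map to any complex variety. Assume that $\tau$ is exact near
each fiber of $\pi$. This holds if $[\tau]\in\pi^*H^1(M,\R)$, and it is
what fails in Example \ref{inoue}. Let $D\subset X$ be a compact
irreducible subvariety with $\dim\pi(D)<\dim D$, and $q:Z\arrow D$ a
desingularization. {\em Then $q^*\tau$ is exact.} In particular, if $D$ is
smooth, it is IGCK.

Indeed, let $p:Z\arrow B$ be the map with connected fibers in the Stein
factorization of $\pi\circ q$. The variety $B$ is normal, and $p$ is a
smooth fiber bundle over a dense Zariski open set $B_0$. For a small
connected open set $U\subset B$ we have $q^*\tau=df_U$ on $p^{-1}(U)$, and
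$U\cap B_0$ is connected by normality. The fibers over $U\cap B_0$
therefore have the same volume with respect to the closed form
$e^{-f_U}q^*\Omega$. This volume is positive, since $q$ is generically an
immersion, and we normalize it to be 1. As before, the $f_U$ then agree
over $B_0$, and by continuity they agree everywhere.
\end{remark}

\end{document}
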